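\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\bounce}{\mathsf{bounce}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\SR}{\mathsf{SortedRec}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
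\DeclareMathOperator{\Var}{Var}

\title[The sandpile model on clique-independent multigraphs]{The sandpile model on clique-independent multigraphs: diagonal ideals, a classification of $q,t$-symmetry, and trapezoidal Schr\"oder paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the level and the toppling delay of sorted recurrent sandpile configurations on multigraphs whose vertices are divided into an ordered list of parts. For the complete split graph, Derycke, Dukes and Le Borgne identified the generating function of these statistics with the $q,t$-Schr\"oder polynomial and deduced that it is symmetric in $q$ and $t$.

We determine exactly when this symmetry holds, among all such multigraphs in which every two parts are adjacent and the sink is adjacent to every part. There must be $k$ edges between vertices of different parts and $k$ or $k-1$ edges between vertices of the same part, and the sink multiplicities must decrease weakly, by at most one in total. For all these graphs the generating function is the character of an explicit $GL_2$-module. When the sink multiplicity is a constant $a$, it does not depend on the order in which the parts topple. The case $a=1$ gives $\langle\nabla^ke_n,e_\mu h_\nu\rangle$.

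As an application we prove two symmetry conjectures on refined $q,t$-Catalan numbers, one of Xin and Zhang and one of Beck, Hanada, Hlavacek, Lentfer, Vindas-Mel\'endez and Waddle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On graphs with many symmetries, the recurrent configurations of the Abelian sandpile model (ASM) are often familiar objects. Cori and Rossin~\cite{cr} found parking functions on the complete graph. Dukes and Le Borgne~\cite{dlb} found parallelogram polyominoes on the complete bipartite graph, together with a $q,t$-Narayana polynomial whose symmetry in $q$ and $t$ was proved by Aval et al.~\cite{aadhl}.

Derycke, Dukes and Le Borgne~\cite{ddl} considered the complete split graph with $n-d$ clique vertices, $d$ independent vertices and a sink. They toppled the two parts alternately, starting either with the independent part (ITC) or with the clique (CTI), and counted sorted recurrent configurations by level and by toppling delay. Their main theorem shows that the ITC polynomial is the $q,t$-Schr\"oder polynomial $\langle\nabla e_n,e_{n-d}h_d\rangle$, and hence is symmetric. D'Adderio et al.~\cite{ddillv} obtained $\langle\nabla e_n,e_\mu h_\nu\rangle$ from graphs with several clique parts followed by several independent parts. The most general result of this kind that we know is due to D'Adderio and Sgubin~\cite{ds}, who obtained $\langle\nabla^ke_n,e_\mu h_\nu\rangle$ by using multiple edges along which grains are released slowly. In these results the sink has no multiple edges and the order of the parts is prescribed. The symmetry is imported from the theory of Macdonald polynomials through a bijection with lattice paths.

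In this paper the edge multiplicities and the order of the parts are arbitrary, and we ask when the level--delay polynomial $\FF_G(q,t)$ is symmetric. The answer involves the graphs that we call \emph{balanced}. Such a graph has $k$ edges between any two vertices in different parts, and $k$ or $k-1$ edges between any two vertices in the same part. Its sink multiplicities may be of any size, but must satisfy $a_1\ge\dots\ge a_n\ge a_1-1$.

In Section~\ref{sec:model} we define the toppling process and write $\FF_G$ as a sum of products of $q$-binomial coefficients.

In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}: for every balanced graph, $\FF_G$ is the character of a $GL_2$-module built from diagonal ideals. So $\FF_G$ is symmetric, and even Schur positive, in $q$ and $t$. The proof uses neither Macdonald polynomials nor a shuffle theorem. For constant sink multiplicity $a$ we get a single symmetric function that accounts for every choice of parts and every toppling order. At $a=1$ it is $\nabla^ke_n$.

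In Section~\ref{sec:converse} we prove the converse, Theorem~\ref{thm:converse}. If every two parts are adjacent and the sink is adjacent to every part, then $\FF_G$ is symmetric only when $G$ is balanced.

In Section~\ref{sec:paths} we return to graphs with two parts and relate ITC toppling to Schr\"oder paths in a trapezoid. This proves the symmetry conjectures of Xin and Zhang~\cite{xz} and of Beck et al.~\cite{beck}. Section~\ref{sec:conclusion} lists what remains open.

The method of Section~\ref{sec:main} draws on several sources. Kivinen~\cite{kivinen} identified intersections of powers of diagonal ideals with the homology of affine Springer fibres; see also Turner~\cite{turner}. Cavey~\cite{cavey} computed the initial terms of products of alternating polynomials. Closest to our argument is the work of Carlsson and Oblomkov~\cite{co}, who filtered the diagonal coinvariants (our case $k=a=1$) by monomials in one set of variables. Lemma~\ref{lem:koszul} adapts arguments of Saito~\cite{saito} and of Solomon and Terao~\cite{st}. The construction in Theorem~\ref{thm:lift} is modelled on Webster's diagrams of strands and ghosts~\cite{webster}, and takes the place of the affine pavings of Goresky, Kottwitz and MacPherson~\cite{gkm}. We assume no result from the papers named in this paragraph.

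\section{The sandpile model on ordered graphs and a toppling process}\label{sec:model}

We write $\NN=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $z^+=\max(z,0)$. The symbol $\ind{P}$ is $1$ if $P$ holds and $0$ otherwise.

\begin{definition}
An \emph{ordered graph} $G$ is a connected loopless multigraph on $\{s\}\cup[n]$ together with a partition of $[n]$ into intervals $B_1<\dots<B_\ell$, called \emph{parts}. The vertex $s$ is the \emph{sink}. We require that the number $m_{uv}$ of edges between distinct $u,v\in[n]$ depends only on their parts, and that $a_v:=m_{sv}$ depends only on the part of $v$.

We call $G$ \emph{balanced}, with parameters $k\ge1$ and $\mathbf a=(a_1,\dots,a_n)$, if
\begin{itemize}
\item $m_{uv}=k$ whenever $u,v\in[n]$ lie in different parts,
\item each part is either a \emph{clique part}, inside which $m_{uv}=k$, or an \emph{independent part}, inside which $m_{uv}=k-1$, and
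\item $a_1\ge a_2\ge\dots\ge a_n\ge a_1-1$.
\end{itemize}
A part of size one may be given either type.
\end{definition}

The complete split graph of \cite{ddl} has $k=1$, all $a_v=1$, and one part of each type. We allow $a_n=0$, so the split graph with its sink in the independent part is balanced too, when that part is listed last.

A \emph{configuration} is a map $c:[n]\to\NN$, and $c(v)$ is the number of grains at $v$. It is \emph{stable} if $c(v)<\deg(v)$ for all $v$. Recurrence is characterized by the burning criterion.

\begin{proposition}[Dhar~\cite{dhar}]\label{prop:dhar}
A stable configuration $c$ is recurrent if and only if there is an ordering $\pi_1,\dots,\pi_n$ of $[n]$ such that $c(\pi_i)+a_{\pi_i}+\sum_{j<i}m_{\pi_j\pi_i}\ge\deg(\pi_i)$ for all $i$. The number of recurrent configurations is the determinant of the reduced Laplacian.
\end{proposition}

Let $W\subseteq\Sym_n$ be the group of permutations that preserve every part. Let $\SR(G)$ be the set of recurrent configurations that are weakly decreasing on each part. These represent the $W$-orbits of recurrent configurations. The \emph{level} of $c$ is
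\[\level(c)=\sum_{v}c(v)-\sum_{1\le u<v\le n}m_{uv}.\]

\subsection{The toppling process}
The parts are visited cyclically, and the unstable vertices of a part topple in parallel, as in \cite{ddl}. Following the slow release of \cite{ds}, a multiple edge carries one grain per round. It is convenient to describe this with a clock.

\begin{definition}
Give each $v\in B_i$ the \emph{phase} $\epsilon_v=i/(2\ell+1)\in(0,\frac12)$. Let $c$ be stable. The sink topples at time $\tau_s=0$. A vertex $u$ that topples at time $\tau_u$ sends one grain to $v$ at each of the times $\tau_u,\tau_u+1,\dots,\tau_u+m_{uv}-1$. A vertex $v\in[n]$ is inspected at the times $\epsilon_v,\epsilon_v+1,\dots$. It topples once, at the first inspection at which $c(v)$ plus the number of grains sent to it strictly earlier is at least $\deg(v)$.
\end{definition}

By Proposition~\ref{prop:dhar}, every vertex topples if and only if $c$ is recurrent. In that case write $\tau_v=r_v+\epsilon_v$, and call $r\in\NN^n$ the \emph{round vector} of $c$. We set
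\[\delay(c)=|r|:=r_1+\dots+r_n,\qquad \FF_G(q,t)=\sum_{c\in\SR(G)}q^{\level(c)}t^{\delay(c)}.\]
The two orders of the parts of the complete split graph give the $q,t$-CTI and $q,t$-ITC polynomials of \cite{ddl}.

\begin{example}
Take two parts of size one with $m_{12}=1$. Then
\begin{align*}
\FF_G&=q^3+q^2t+qt^2+t^3+q^2+2qt+t^2&&\text{if }\mathbf a=(2,2),\\
\FF_G&=q^3+q^2t+qt^2+t^4+q^2+qt+t^2&&\text{if }\mathbf a=(3,1).
\end{align*}
The first graph is balanced and the second is not.
\end{example}

\subsection{Configurations with a given round vector}
Let $r\in\NN^n$ be arbitrary, and put $\tau_v=r_v+\epsilon_v$ and $\tau_s=0$. For distinct $u,v\in\{s\}\cup[n]$ define
\[\kappa_{uv}=\bigl(m_{uv}+1-\lceil|\tau_u-\tau_v|\rceil\bigr)^+ .\]
In particular $\kappa_{sv}=(a_v-r_v)^+$. Let $\Gamma_r$ be the set of unordered pairs $uv$ with $\kappa_{uv}>0$, that is, with $|\tau_u-\tau_v|\le m_{uv}$. Put $\eta(r)=\sum_{uv\in\Gamma_r}(\kappa_{uv}-1)$.

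A \emph{class} of $r$ is a maximal set $C\subseteq[n]$ on which $\tau$ takes a constant value $\tau_C$. Each class lies in one part, and the stabilizer $W_r$ of $r$ in $W$ is the product of the symmetric groups of the classes. For a class $C$ and any $v\in C$ let
\[\In(C)=\{u\in\{s\}\cup[n]:\tau_u<\tau_C,\ uv\in\Gamma_r\},\qquad w_C=|\In(C)|.\]
Finally set
\[H_r(q)=q^{\eta(r)}\prod_C\binom{w_C+|C|-1}{|C|}_q,\]
which is zero if some $w_C$ is zero.

\begin{proposition}\label{prop:sum}
For every ordered graph, $\FF_G(q,t)=\sum_{r\in\NN^n/W}t^{|r|}H_r(q)$.
\end{proposition}

\begin{proof}
Suppose that the vertices topple at the times $\tau$, and let $v\in C$. Let $b_v$ be the number of grains sent to $v$ at times at least $\tau_v$. The number sent to $v$ during $[\tau_v-1,\tau_v)$ is $w_C$. So $v$ is unstable at time $\tau_v$, and stable at time $\tau_v-1$, exactly when
\[b_v\le c(v)<b_v+w_C .\]
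Note that $b_v+w_C\le\deg(v)$, with equality if $r_v=0$. By induction on time, these inequalities therefore characterize the recurrent configurations with round vector $r$.

Consider a pair $uv$ with $\tau_u\le\tau_v$. Of the grains sent from $u$ to $v$, exactly $(\kappa_{uv}-1)^+$ are counted by $b_v$. If $u\ne s$, then all $m_{uv}$ grains sent from $v$ to $u$ are counted by $b_u$. Hence $\level(c)=\eta(r)+\sum_v(c(v)-b_v)$. A $W_r$-orbit of such configurations is a choice, for each class $C$, of a multiset of $|C|$ values $c(v)-b_v$ from $\{0,\dots,w_C-1\}$. These choices are counted by $H_r(q)$.
\end{proof}

\section{Diagonal ideals and balanced graphs}\label{sec:main}

Throughout this section $G$ is balanced, with parameters $k$ and $\mathbf a$. Let
\[\Omega=\CC[x_1,\dots,x_n,y_1,\dots,y_n]\otimes\Lambda[\theta_1,\dots,\theta_n],\]
where the $\theta_v$ anticommute. Put $x_s=y_s=\theta_s=0$. Write $x_{uv}=x_u-x_v$, and similarly for $y$ and $\theta$. Let $P_{uv}$ be the ideal $(x_{uv},y_{uv},\theta_{uv})$ of $\Omega$.

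\begin{definition}
Let
\[\II=\bigcap_{1\le u<v\le n}P_{uv}^{\,k}\ \cap\ \bigcap_{v\in[n]}P_{sv}^{\,a_v},\]
and let $\II_j$ be its part of degree $j$ in the $\theta$'s. Left multiplication $\delta$ by $\theta_1+\dots+\theta_n$ makes $\II_0\to\dots\to\II_n$ a complex. Define
\[Q_{k,\mathbf a}=\sgn^k\otimes\,(\II_n/\delta\II_{n-1}).\]
\end{definition}

The permutations that fix $\mathbf a$ act on $\II$ by permuting indices. The group $GL_2(\CC)$ acts on each pair $(x_v,y_v)$. These actions commute with each other and with $\delta$, so both pass to $Q_{k,\mathbf a}$. In Hilbert series, $q$ records the degree in the $x$'s and $t$ the degree in the $y$'s. The module $Q_{k,\mathbf a}$ does not depend on the parts of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be balanced. Then $\FF_G(q,t)$ is the Hilbert series of the subspace of $Q_{k,\mathbf a}$ on which the transpositions inside clique parts act by $-1$ and the transpositions inside independent parts act by $+1$.
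\end{theorem}

\begin{example}
For $n=1$ we have $Q_{k,(a)}=(x,y)^{a-1}/(x,y)^a$, with Hilbert series $q^{a-1}+q^{a-2}t+\dots+t^{a-1}$. The configuration with $c$ grains has level $c$ and delay $a-1-c$.
\end{example}

Taking all parts to be singletons shows that $Q_{k,\mathbf a}$ is finite-dimensional. When $\mathbf a=(a,\dots,a)$ it is an $\Sym_n$-module, of dimension $a(a+kn)^{n-1}$ by Proposition~\ref{prop:dhar}. We denote its bigraded Frobenius characteristic by $\mathcal F^{a,k}_n$.

\begin{corollary}\label{cor:main}
Let $G$ be balanced, and let $\mu$ and $\nu$ list the sizes of its clique and independent parts.
\begin{enumerate}
\item[(a)] $\FF_G(q,t)$ is a sum of polynomials of the form $(qt)^i(q^j+q^{j-1}t+\dots+t^j)$. In particular $\FF_G(q,t)=\FF_G(t,q)$.
\item[(b)] If all $a_v=a$, then $\FF_G=\langle\mathcal F_n^{a,k},e_\mu h_\nu\rangle$, whatever the order of the parts.
\item[(c)] $\mathcal F_n^{1,k}=\nabla^ke_n$.
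\end{enumerate}
\end{corollary}

\begin{proof}
The subspace in Theorem~\ref{thm:main} is a polynomial $GL_2$-module whose character is $\FF_G$. This gives (a). Part (b) is Frobenius reciprocity.

For (c), let $J=\bigcap_{u<v}(x_{uv},y_{uv})^{k-1}\subseteq\CC[x,y]$, and let $I$ be the ideal generated by the power sums $p_{ij}=\sum_vx_v^iy_v^j$ with $i+j>0$. We use three known facts. The ideal $J$ is the $(k-1)$st power of the ideal generated by the alternating polynomials \cite[Section 3.8]{haiman1}. By Haiman's results \cite{haiman2}, the module $\sgn^{k-1}\otimes J/IJ$ then has Frobenius characteristic $\nabla^ke_n$; see \cite[Section 6]{hhlru}. Its dimension is therefore $(kn+1)^{n-1}$ \cite{gh}.

For $a=1$ we have $\II_n=J\Theta$, where $\Theta=\theta_1\cdots\theta_n$. The odd derivation $\psi=\sum_vx_v^iy_v^j\,\partial/\partial\theta_v$ preserves every $P_{uv}$ and $P_{sv}$, hence $\II$. Moreover $\delta\psi(f\Theta)=p_{ij}f\Theta$ for $f\in J$. So $Q_{k,\mathbf a}$ is a quotient of $\sgn^{k-1}\otimes J/IJ$, and the two modules have the same dimension.
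\end{proof}

With $a=1$ and the clique parts first, (b) and (c) recover the formulas of \cite{ddillv,ds}. Part (b) also contains the equality of the CTI and ITC polynomials conjectured in \cite[Section 6]{ddl}. That special case can also be obtained by comparing \cite{ddl} with \cite{ddillv}.

To prove Theorem~\ref{thm:main} we filter $\II$ by the monomials $y^r$. Lemma~\ref{lem:koszul} describes a complex whose cohomology has Hilbert series $H_r(q)$. Theorems~\ref{thm:lead} and~\ref{thm:lift} show that it is exactly the complex of leading coefficients at $y^r$.

Let $\chi$ be the character of $W$ that sends a transposition $(u\,v)$ to $(-1)^{m_{uv}+1}$. A superscript $\chi$ denotes the subspace on which $W$, or $W_r$, acts by $\chi$. The subspace in Theorem~\ref{thm:main} is the top cohomology of $\II^\chi$.

Choose an irrational $\beta\in(0,1)$ such that $\epsilon_v<\beta$ exactly when $a_v=a_1$, and put $\alpha=a_1-1+\beta$. This is possible because $G$ is balanced, and it gives
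\begin{equation}\label{eq:alpha}
a_v=a_1-1+\ind{\epsilon_v<\beta},\qquad sv\in\Gamma_r\iff\tau_v<\alpha .
\end{equation}

\subsection{The complex of a round vector}
In the ring $A=\CC[x]\otimes\Lambda[\theta]$ define the ideals
\[L_r=\bigcap_{uv\in\Gamma_r}(x_{uv},\theta_{uv})^{\kappa_{uv}},\qquad K_r=\bigcap_{uv\in\Gamma_r}(x_{uv},\theta_{uv}).\]
Since $\theta_{uv}^2=0$, we have $(x_{uv},\theta_{uv})^{\kappa}=x_{uv}^{\kappa-1}(x_{uv},\theta_{uv})$ for $\kappa\ge1$. The linear form $x_{u'v'}$ of any other pair is coprime to $x_{uv}$ and is not a zero divisor modulo $(x_{uv},\theta_{uv})$. Hence
\begin{equation}\label{eq:LK}
L_r=\prod_{uv\in\Gamma_r}x_{uv}^{\kappa_{uv}-1}\cdot K_r .
\end{equation}

\begin{lemma}\label{lem:koszul}
The complex $(L_r^\chi,\delta)$ has cohomology only in degree $n$, with Hilbert series $H_r(q)$.
\end{lemma}

\begin{proof}
We first check that, for every class $C$,
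\begin{equation}\label{eq:interval}
uv\in\Gamma_r\ \text{ and }\ \tau_u<\tau_C\le\tau_v\quad\Longrightarrow\quad u\in\In(C).
\end{equation}
This is clear if $v\in C$, and it follows from \eqref{eq:alpha} if $u=s$. Otherwise $\tau_C-\tau_u<k$. If $u$ lies in the same part as $C$, this difference is an integer and so is at most $k-1$. In both cases $u\in\In(C)$.

For each class $C$ and $0\le j<|C|$, define a $\CC[x]$-linear odd derivation of $A$ by
\[\psi_{C,j}=\sum_{v:\ \tau_v\ge\tau_C}x_v^j\prod_{u\in\In(C)}(x_v-x_u)\ \frac{\partial}{\partial\theta_v}.\]
These $n$ derivations anticommute, square to zero and commute with $W_r$. By \eqref{eq:interval}, $\psi_{C,j}(\theta_{uv})$ is divisible by $x_{uv}$ for every $uv\in\Gamma_r$, so they preserve $K_r$. Their coefficient matrix is block triangular, with scaled Vandermonde blocks on the diagonal. Its determinant is $\pm\Pi$, where $\Pi=\prod_{uv\in\Gamma_r}x_{uv}$.

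For a set $Z$ of pairs $(C,j)$, let $\psi_Z$ be the product of the corresponding derivations. The elements $\psi_Z\Theta$, where $\Theta=\theta_1\cdots\theta_n$, lie in $K_r$ and form a $\CC(x)$-basis of $\CC(x)\otimes\Lambda[\theta]$. Suppose that $\sum_Zg_Z\psi_Z\Theta\in K_r$, with all $Z$ of the same size. Applying the product of the derivations not in $Z$ gives $\pm g_Z\Pi\in K_r\cap\CC[x]=\Pi\,\CC[x]$. So $g_Z$ is a polynomial, and the $\psi_Z\Theta$ are a $\CC[x]$-basis of $K_r$.

We have $\delta\Theta=0$. The operator $\delta\psi_{C,j}+\psi_{C,j}\delta$ is multiplication by $f_{C,j}:=\psi_{C,j}(\theta_1+\dots+\theta_n)$, a $W_r$-invariant polynomial of degree $w_C+j$. Thus $K_r$ is the Koszul complex of the $f_{C,j}$ over $\CC[x]$. A transposition $(u\,v)\in W_r$ acts on $\psi_Z\Theta$ by $-1$, and on the product in \eqref{eq:LK} by $(-1)^{m_{uv}}$. So $L_r^\chi$ is the Koszul complex of the $f_{C,j}$ over $\CC[x]^{W_r}$, shifted by $\eta(r)$ in $x$-degree.

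If some $w_C=0$, then $f_{C,0}$ is a nonzero constant and the complex is exact. Suppose that all $w_C>0$. Given $z\in\CC^n\setminus\{0\}$, choose a polynomial $p$ in one variable with $p(0)=0$ and $p(z_v)=1$ whenever $z_v\neq0$. The derivation $\psi=\sum_vp(x_v)\partial/\partial\theta_v$ preserves $K_r$, and $\delta\psi\Theta=\sum_vp(x_v)\Theta$. Hence $\sum_vp(x_v)$ lies in the ideal of the $f_{C,j}$, and it does not vanish at $z$. So the $f_{C,j}$ vanish simultaneously only at the origin. They are therefore a homogeneous system of parameters, and thus a regular sequence, in the polynomial ring $\CC[x]^{W_r}$. The quotient has Hilbert series
\[\prod_C\prod_{j=0}^{|C|-1}\frac{1-q^{w_C+j}}{1-q^{j+1}}=\prod_C\binom{w_C+|C|-1}{|C|}_q.\qedhere\]
\end{proof}

\subsection{Leading coefficients}
Define the \emph{energy} of $r\in\NN^n$, and of the monomial $y^r$, by
\[E(r)=\sum_{v\in[n]}\exp(r_v+\epsilon_v).\]
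Since $\exp(1/(2\ell+1))$ is transcendental, $E(r)$ determines the multiset of the $\tau_v$. So $E(r)=E(r')$ if and only if $r'\in Wr$. We regard elements of $\Omega$ as polynomials in the $y$'s with coefficients in $A$. Let $\II^\chi_{\le r}$ consist of the elements of $\II^\chi$ all of whose monomials have energy at most $E(r)$. Define $\II^\chi_{<r}$ likewise.

\begin{theorem}\label{thm:lead}
The coefficient of $y^r$ in any $\Phi\in\II^\chi_{\le r}$ lies in $L_r^\chi$.
\end{theorem}

\begin{proof}
Call this coefficient $\phi$. Clearly $W_r$ acts on it by $\chi$. Since $P_{sv}^{a_v}$ is a monomial ideal, $\phi\in(x_v,\theta_v)^{\kappa_{sv}}$.

Let $u,v\in[n]$ be distinct, with $\tau_u\le\tau_v$. Put $N=k+1$ if they lie in the same clique part, and $N=k$ otherwise. Then $\Phi\in P_{uv}^N$. Indeed, in the clique case $(u\,v)$ acts on $P_{uv}^k/P_{uv}^{k+1}$ by $(-1)^k$, but acts on $\Phi$ by $(-1)^{k+1}$. With $D=\lfloor\tau_v-\tau_u\rfloor$ we have $\kappa_{uv}=(N-D)^+$ in all cases.

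Let $\phi_j$ be the coefficient of $y^r(y_u/y_v)^j$ in $\Phi$. By strict convexity of $\exp$, it vanishes unless $0\le j\le D$. The ideal $P_{uv}$ is homogeneous for the total degree in $y_u,y_v$ and for the degree in each other $y_w$. Hence $\sum_j\phi_jy^r(y_u/y_v)^j\in P_{uv}^N$. Set $y_u=1+z$ and set the other $y$'s to $1$. Since $1+z$ is invertible modulo $z^N$, we get
\[\sum_{j=0}^D\phi_j(1+z)^j\in(x_{uv},z,\theta_{uv})^N .\]
This polynomial has degree at most $D$ in $z$, so all its coefficients lie in $(x_{uv},\theta_{uv})^{\kappa_{uv}}$. Its value at $z=-1$ is $\phi$.
\end{proof}

\subsection{Lifting leading coefficients}
The remaining step is to show that every element of $L_r^\chi$ occurs.

\begin{theorem}\label{thm:lift}
Every $\phi\in L_r^\chi$ is the coefficient of $y^r$ in some element of $\II^\chi_{\le r}$.
\end{theorem}

We need some notation for orders of vanishing. For $\omega\in\Omega$ let $\ord_{uv}(\omega)=\sup\{j:\omega\in P_{uv}^j\}$. In linear coordinates that include $x_{uv},y_{uv},\theta_{uv}$, this is the lowest degree of $\omega$ in those three. So $\ord_{uv}(f\omega)=\ord_{uv}(f)+\ord_{uv}(\omega)$ for $f\in\CC[x,y]$, and $\ord_{uv}$ extends to $\CC(x,y)\otimes\Lambda[\theta]$. On $\CC(x)$ it is the order along the hyperplane $x_u=x_v$.

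Fix distinct $u,v\in[n]$ and let $\pi=(u\,v)$. Call a pair $(f,f')$ of rational functions \emph{$N$-good} if
\[\ord_{uv}f\ge N-1,\qquad\ord_{uv}f'\ge N-1,\qquad\ord_{uv}(f+f')\ge N.\]
Sums of $N$-good pairs are $N$-good. If $(f,f')$ is $N$-good, then so are
\begin{enumerate}
\item[(G1)] $(pf,\ \pi(p)f')$, where $p$ is a polynomial, or $p=1/x_{u'v'}$ with $\{u',v'\}\ne\{u,v\}$;
\item[(G2)] $\bigl((f+f')/x_{uv},\ -(f+f')/x_{uv}\bigr)$.
\end{enumerate}
The second claim is immediate. For the first, write $pf+\pi(p)f'=p(f+f')+(\pi(p)-p)f'$ and note that $\ord_{uv}(\pi(p)-p)\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The lift will be a weighted sum over the motions of $n$ particles on $n$ tracks.

\smallskip\noindent\emph{Step 1: the tracks.}
Choose $\gamma\in(0,\frac12)$ and perturbed phases $\epsilon'_v\in(0,\frac12)$ such that, for distinct $u,v$:
\begin{enumerate}
\item[(i)] $\epsilon'_u>\epsilon'_v$ if $u,v$ lie in the same part and $r_u<r_v$;
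\item[(ii)] $|\epsilon'_u-\epsilon'_v|<\gamma$ if and only if $u,v$ lie in the same independent part;
\item[(iii)] $1,\beta,\gamma,\epsilon'_1,\dots,\epsilon'_n$ are linearly independent over $\mathbb Q$.
\end{enumerate}
For (ii) we perturb the independent parts much less than the clique parts. Put $\tau'_v=r_v+\epsilon'_v$, and define $E'$ like $E$ but with the perturbed phases. Take the perturbation small enough to preserve all strict inequalities among $\beta$ and the phases, and among the energies of the finitely many $r'\in\NN^n$ with $|r'|=|r|$. By (i) and the rearrangement inequality, $r$ minimizes $E'$ on $Wr$. Therefore
\begin{equation}\label{eq:energy}
|r'|=|r|\ \text{ and }\ E'(r')<E'(r)\quad\Longrightarrow\quad E(r')<E(r).
\end{equation}

For a time $\lambda\in[0,1]$ and $i\in[n]$ put
\[X_i(\lambda)=\lambda\tau'_i-\epsilon'_i,\qquad X_s(\lambda)=\lambda\alpha-\beta,\qquad g(\lambda)=\gamma+\lambda(k-\gamma).\]
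We call $X_i$ the $i$th \emph{track}. It moves to the right and ends at $r_i$. For distinct $i,j\in[n]$, let $h_{ij}=h_{ji}$ be the number of integers at distance less than $g$ from $X_i-X_j$.

An \emph{event} occurs when $0<\lambda<1$ and one of
\[X_i-X_j\ \ (i<j),\qquad X_i-X_j+g\ \ (i\ne j),\qquad X_s-X_i,\qquad X_i+\tfrac12\]
is an integer. Each of these affine functions is rational at $\lambda=1$. By (iii) their slopes are nonzero and have pairwise irrational ratios. So there are finitely many events and no two are simultaneous. In particular $h_{ij}$ changes by one at a time.

\smallskip\noindent\emph{Step 2: the weights.}
A \emph{state} at time $\lambda$ is a pair $(\sigma,z)\in\Sym_n\times\mathbb R^n$ with $z_{\sigma(i)}-X_i(\lambda)\in\ZZ$ for all $i$. We say that particle $\sigma(i)$ rides on track $i$ and has position $z_{\sigma(i)}$. As time passes, each particle moves at the speed of its track.

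Let $\Delta=\prod_{1\le u<v\le n}x_{uv}$, and let $\Delta_0$ be the product of those factors for which $u,v$ lie in the same independent part. Every state carries a weight $f(\sigma,z)\in\CC[x][\Delta^{-1}]$. At time $0$, the state with $\sigma\in W$ and $z_{\sigma(i)}=-\epsilon'_i$ for all $i$ has weight $\sgn(\sigma)/\Delta_0$. All other states have weight $0$. A moving state keeps its weight except in the following cases, where $i<j$.
\begin{enumerate}
\item[(R1)] When $X_i-X_j\in\ZZ$, we say that tracks $i$ and $j$ \emph{meet}. Every weight $f(\sigma,z)$ is then replaced by
\[\frac{f(\sigma,z)+f(\sigma\circ(i\,j),z)}{\sigma(x_{ij})}.\]
\item[(R2)] When $h_{ij}$ decreases, every $f(\sigma,z)$ is multiplied by $\sigma(x_{ij})$.
\item[(R3)] When some $X_s-X_i$ increases through an integer, every $f(\sigma,z)$ is multiplied by $\sigma(x_i)$.
\end{enumerate}
Thus a weight is a sum over \emph{histories}. A history starts in one of the $|W|$ initial states, and at each meeting the two particles concerned either keep or exchange their tracks. Positions vary continuously along a history, and they stay greater than $-\frac12$.

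Between events, let $\hat z$ be the integer vector nearest to $z$, and put
\[F_\sigma=\sum_zf(\sigma,z)\,y^{\hat z}.\]

\smallskip\noindent\emph{Step 3: two invariants.}
Fix distinct particles $u,v$, and let $\pi=(u\,v)$. For a state $S=(\sigma,z)$, let $h$ be the number of integers at distance less than $g$ from $z_u-z_v$. This is $h_{ij}$ if $u,v$ ride on tracks $i,j$. If $h$ is odd, let $m$ be the middle one of these integers, and put $\bar S=(\pi\sigma,\bar z)$, where
\[\bar z_u=z_v+m,\qquad\bar z_v=z_u-m,\qquad\bar z_w=z_w\ \text{ for }w\neq u,v.\]
The map $S\mapsto\bar S$ is an involution. It commutes with the motion as long as $h$ does not change. We claim that the following hold between events.
\begin{enumerate}
\item[(A)] For every $\sigma$, the pair $(F_\sigma,F_{\pi\sigma})$ is $0$-good.
\item[(B)] If $h=2N$, then $\ord_{uv}f(S)\ge-N$. If $h=2N+1$, then $(f(S),f(\bar S))$ is $(-N)$-good.
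\end{enumerate}

At time $0$, a weight has a pole along $x_u=x_v$ only if $u,v$ lie in the same independent part. In that case the pole is simple, (ii) gives $h=1$ and $m=0$, and $f(\bar S)=-f(S)$. So (A) and (B) hold initially.

When track $i$ passes a half-integer, $F_\sigma$ is multiplied by $\sigma(y_i)$. This preserves (A) by (G1), and so do (R2) and (R3). At a meeting, $F_\sigma$ becomes $(F_\sigma+F_{\sigma\circ(i\,j)})/\sigma(x_{ij})$. This preserves (A) by (G2) if $\sigma\{i,j\}=\{u,v\}$, and by (G1) otherwise.

Now consider (B). If $h$ does not change, then (R2) and (R3) preserve it by (G1). If $h$ increases from $2N$ or from $2N-1$, all the weights concerned have order at least $-N$, which suffices. If $h$ decreases from $2N+2$ or from $2N+1$, they have order at least $-N-1$. Rule (R2) multiplies them by $\pm x_{uv}$, so they then have order at least $-N$, which again suffices.

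Finally, suppose that tracks $i,j$ meet, and write $S^*=(\sigma\circ(i\,j),z)$. If $\sigma\{i,j\}=\{u,v\}$, then $z_u-z_v$ is an integer. So $h$ is odd and $\bar S=S^*$, and (G2) applies. Otherwise $\sigma(x_{ij})$ has order $0$. The states $S$ and $S^*$ have the same positions, and hence the same $h$. This settles the case of even $h$. For odd $h$ they also have the same $m$, so $\overline{S^*}=(\bar S)^*$ and (G1) applies. This proves the claim.

\smallskip\noindent\emph{Step 4: the history without exchanges.}
From now on $\lambda$ is close to $1$ and later than every event. Let $T$ be the weight of the history that starts with $\sigma$ equal to the identity and makes no exchange. We claim that
\begin{equation}\label{eq:T}
\Delta^kT=\pm\prod_{1\le i<j\le n}x_{ij}^{\kappa_{ij}-\ind{\tau_i=\tau_j}}\prod_{si\in\Gamma_r}x_i^{\kappa_{si}-1},
\qquad h_{ij}=2k-\ind{ij\in\Gamma_r}.
\end{equation}

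Take two tracks with $\tau'_i<\tau'_j$. Then $X_j-X_i$ increases from $\zeta=\epsilon'_i-\epsilon'_j$ to $\rho=r_j-r_i$, so the tracks meet $\rho-\ind{\zeta>0}$ times. Put $D=\rho-\ind{\zeta>\gamma}$. The function $X_j-X_i+g$ increases to $\rho+k$. The function $X_j-X_i-g$ goes from $\zeta-\gamma\in(-1,1)$ to $\rho-k$, and it increases exactly when $D\ge k$. Hence $h_{ij}$ decreases $(D-k)^+$ times, and its final value is $2k-\ind{D<k}$. The exponent of $x_{ij}$ in $\Delta^kT$ is
\[k-\ind{|\zeta|<\gamma}-\bigl(\rho-\ind{\zeta>0}\bigr)+(D-k)^+=(k-D)^+-\ind{-\gamma<\zeta<0}.\]

Suppose that $\tau_i<\tau_j$. By (i) and (ii) the last indicator vanishes. Moreover $D$ equals $\lfloor\tau_j-\tau_i\rfloor$ for different parts, $\rho-1$ inside a clique part, and $\rho$ inside an independent part. In each case $(k-D)^+=\kappa_{ij}$. If instead $\tau_i=\tau_j$, then $ij\in\Gamma_r$, $\zeta<0$ and $D=0$, and the exponent is $m_{ij}=\kappa_{ij}-1$.

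The function $X_s-X_i$ goes from $\epsilon'_i-\beta$ to $a_1-1-r_i$. By \eqref{eq:alpha} it increases exactly when $si\in\Gamma_r$, and it then passes $a_i-1-r_i=\kappa_{si}-1$ integers. This proves \eqref{eq:T}.

\smallskip\noindent\emph{Step 5: the lift.}
Put
\[\omega=\frac{\phi}{\Delta^kT},\qquad\Phi=\Delta^k\sum_{\sigma\in\Sym_n}F_\sigma\,\sigma(\omega).\]
By \eqref{eq:LK} and \eqref{eq:T},
\begin{equation}\label{eq:omega}
\omega\cdot\prod_{ij\in\Gamma_r,\ i,j\ne s}x_{ij}\ \in\ K_r .
\end{equation}
For $w\in W$, the initial weights satisfy $f(wS)=\chi(w)\sgn(w)^k\,w(f(S))$, where $wS$ is obtained by relabelling the particles. The three rules preserve this identity. So $W$ acts on $\Phi$ by $\chi$.

We show that $\Phi\in\II$. Fix $u,v$ and $\pi$ as in Step 3. Let $\sigma\{i,j\}=\{u,v\}$ and $\omega'=\sigma(\omega)$. The terms of $\Phi/\Delta^k$ indexed by $\sigma$ and $\pi\sigma$ add up to
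\begin{equation}\label{eq:pair}
(F_\sigma+F_{\pi\sigma})\,\omega'+F_{\pi\sigma}\,(\pi\omega'-\omega').
\end{equation}
Let $A'$ be the subring of $\CC(x)\otimes\Lambda[\theta]$ consisting of the elements with no pole along $x_u=x_v$. By \eqref{eq:omega} we can write $\omega'=\omega_0+\omega_1\theta_{uv}/x_{uv}$ with $\omega_0,\omega_1\in A'$, and with $\omega_1=0$ if $ij\notin\Gamma_r$. The transposition $\pi$ fixes $\theta_{uv}/x_{uv}$ and acts trivially on $A'/(x_{uv},\theta_{uv})$. Since $\theta_{uv}^2=0$, it follows that
\[\pi\omega'-\omega'\in(x_{uv},\theta_{uv})A'.\]
Thus $\ord_{uv}\omega'\ge0$ and $\ord_{uv}(\pi\omega'-\omega')\ge1$. By (A), the expression \eqref{eq:pair} has $\ord_{uv}\ge0$.

By (B) and \eqref{eq:T}, the coefficients of $F_\sigma$ and $F_{\pi\sigma}$ have poles of order at most $k$ along $x_u=x_v$. If $ij\in\Gamma_r$, then $h=2k-1$ and $m=\hat z_u-\hat z_v$, so $S$ and $\bar S$ contribute to the same monomial $y^{\hat z}$. In that case the coefficients of $F_\sigma+F_{\pi\sigma}$ have poles of order at most $k-1$. In both cases \eqref{eq:pair} has a pole of order at most $k$ along $x_u=x_v$. The only denominators in $\Phi$ are the $x_{uv}$ with $u,v\in[n]$. Therefore $\Phi\in\Omega$, and $\Phi\in P_{uv}^k$ for all such $u,v$.

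Next fix a particle $u$ and a history that ends in $(\sigma,z)$, with $u$ on track $i$. The particle starts on a track of its own part. So the integer $\lfloor X_s-z_u\rfloor$ starts at $-\ind{\epsilon_u<\beta}$ and ends at $a_1-1-\hat z_u-\ind{si\in\Gamma_r}$. Each time it increases, (R3) supplies a factor $x_u$. By \eqref{eq:alpha}, the weight of the history therefore has
\[\ord_{su}\ge a_u-\hat z_u-\ind{si\in\Gamma_r}.\]
Also $\ord_{su}(y^{\hat z})=\hat z_u$, and $\ord_{su}\sigma(\omega)\ge\ind{si\in\Gamma_r}$ by \eqref{eq:omega}. Adding these bounds gives $\Phi\in P_{su}^{a_u}$. Hence $\Phi\in\II^\chi$.

\smallskip\noindent\emph{Step 6: the leading term.}
Consider a history that starts with $\sigma$ equal to the identity and contributes to $y^{r'}$. Continue it to time $1$, and let $p_{ui}$ be the time that particle $u$ spends on track $i$. The matrix $(p_{ui})$ is doubly stochastic, and the displacement of $u$ is
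\[r'_u+\epsilon'_u=\sum_ip_{ui}\tau'_i .\]
So $|r'|=|r|$. The $\tau'_i$ are distinct, so Jensen's inequality gives $E'(r')<E'(r)$ if the history makes at least one exchange. Then $E(r')<E(r)$ by \eqref{eq:energy}. After relabelling the particles, the same holds for histories from the other initial states.

The histories without exchanges contribute $\sum_{w\in W}\chi(w)\,w(\phi y^r)$ to $\Phi$. Hence $\Phi/|W_r|$ lies in $\II^\chi_{\le r}$, and its coefficient of $y^r$ is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking the coefficient of $y^r$ commutes with $\delta$. If this coefficient vanishes for an element of $\II^\chi$, then so does the coefficient of every monomial of energy $E(r)$. So Theorems~\ref{thm:lead} and~\ref{thm:lift} give an isomorphism of bigraded complexes
\[\II^\chi_{\le r}/\II^\chi_{<r}\cong L_r^\chi\,y^r .\]
In each bidegree the filtration by energy is finite. By Lemma~\ref{lem:koszul} and the long exact sequences, $\II^\chi$ has cohomology only in degree $n$, with Hilbert series $\sum_{r\in\NN^n/W}t^{|r|}H_r(q)$. This is $\FF_G(q,t)$ by Proposition~\ref{prop:sum}.
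\end{proof}

\section{A classification of the symmetric polynomials}\label{sec:converse}

Call an ordered graph \emph{complete} if $a_v\ge1$ for all $v$, and $m_{uv}\ge1$ whenever $u$ and $v$ lie in different parts. No condition is placed on the multiplicities inside the parts. For these graphs the hypothesis of Corollary~\ref{cor:main}(a) cannot be weakened.

\begin{theorem}\label{thm:converse}
For a complete ordered graph $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is balanced;
\item[(b)] $\FF_G(q,t)=\FF_G(t,q)$;
\item[(c)] $\FF_G(q,0)=\FF_G(0,q)$.
\end{enumerate}
\end{theorem}

We will compare the means and variances of the two distributions in (c). The variance is given by the following identity, which is proved in the appendix.

\begin{lemma}\label{lem:var}
Let $S_{uv}=S_{vu}$ and $A_{uv}=-A_{vu}$ be real numbers indexed by distinct $u,v\in[n]$. For a uniformly random $\pi\in\Sym_n$, the variance of $\sum_{i=1}^{n-1}(n-i)(S_{\pi_i\pi_{i+1}}+A_{\pi_i\pi_{i+1}})$ is
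\[\sum_{u<v}A_{uv}^2+\frac23\sum_{u<v<w}(A_{uv}+A_{vw}+A_{wu})^2+\frac13\sum_u\sum_{\substack{v<w\\ v,w\ne u}}(S_{uv}-S_{uw})^2 .\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Corollary~\ref{cor:main} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). An ordered graph with one part is balanced, so let $\ell\ge2$. Put
\[n_i=|B_i|,\qquad N=\sum_{i<j}n_in_j,\qquad M=\sum_v(a_v-1)+\sum_{u<v}m_{uv}.\]
For $r=0$ we have $\eta(r)=M-N$ and $w_{B_i}=1+n_1+\dots+n_{i-1}$. By Proposition~\ref{prop:sum},
\[\FF_G(q,0)=q^{M-N}\binom{n}{n_1,\dots,n_\ell}_q .\]
Viewed as a probability distribution, this has mean $M-N/2$, and its variance $V$ depends only on the $n_i$.

We next describe the configurations of level $0$. For an ordering $\pi$ of $[n]$, put $c_\pi(\pi_i)=\sum_{j>i}m_{\pi_i\pi_j}$. This configuration has level $0$, and it is stable because all $a_v\ge1$. Proposition~\ref{prop:dhar} says that a stable $c$ is recurrent exactly when $c\ge c_\pi$ for some $\pi$. So the $c_\pi$ are all the recurrent configurations of level $0$. An acyclic orientation is determined by its outdegrees, so $c_\pi$ determines the relative order in $\pi$ of any two vertices from different parts. Hence $c_{\pi'}\in Wc_\pi$ if and only if $\pi'\in W\pi$. It follows that $\FF_G(0,t)$, once normalized, is the distribution of $\delay(c_\pi)$ for a uniformly random $\pi$.

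In the toppling process of $c_\pi$, no vertex topples before it has received all the grains from the sink and from its predecessors in $\pi$. Otherwise, let $v$ be an earliest exception. It must have received a grain from a successor. That successor toppled strictly earlier than $v$, without the grains of $v$, which is a contradiction.

Consequently $r_{\pi_1}\ge a_{\pi_1}-1$, and for consecutive entries $u,v$ of $\pi$,
\[r_v-r_u\ge b_{uv}:=m_{uv}-\ind{\epsilon_u<\epsilon_v}.\]
This also holds when $m_{uv}=0$, because then $u,v$ lie in the same part and $c_\pi(u)=c_\pi(v)$, so that $r_u=r_v$. Therefore
\[\delay(c_\pi)\ge Y(\pi):=n(a_{\pi_1}-1)+\sum_{i=1}^{n-1}(n-i)\,b_{\pi_i\pi_{i+1}} .\]
The mean of $Y$ is $\sum_v(a_v-1)+\frac12\sum_{u\ne v}b_{uv}=M-N/2$. By (c), $\delay(c_\pi)$ has the same mean. So $\delay(c_\pi)=Y(\pi)$ for all $\pi$, and then (c) gives $\Var Y=V$.

By telescoping,
\[Y(\pi)=\sum_v(a_v-1)+\sum_{i=1}^{n-1}(n-i)\bigl(b_{\pi_i\pi_{i+1}}+a_{\pi_i}-a_{\pi_{i+1}}\bigr).\]
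So Lemma~\ref{lem:var} computes $\Var Y$ if we take, for $u<v$,
\[(S_{uv},A_{uv})=\begin{cases}(m_{uv},\,0)&\text{if $u,v$ lie in the same part,}\\ (m_{uv}-\frac12,\ a_u-a_v-\frac12)&\text{otherwise.}\end{cases}\]

Let $G_0$ have the same parts as $G$ and all multiplicities equal to $1$. It is balanced, so it satisfies (c) and also has $\Var Y=V$. The middle sum in Lemma~\ref{lem:var} is the same for $G$ and $G_0$, since the $a_v$ cancel. In the other two sums, each quantity being squared equals $0$ or $\pm\frac12$ for $G_0$, and its value for $G$ differs from this by an integer. So each square is at least as large for $G$ as for $G_0$, and equality must hold term by term.

The first sum now gives $a_u-a_v\in\{0,1\}$ for all $u<v$. The third gives $m_{uv}=m_{uw}$ whenever $v$ and $w$ lie outside the part of $u$. So all multiplicities between different parts have a common value $k$. The third sum also gives $m_{uv}-(k-\frac12)=\pm\frac12$ inside each part. Thus $G$ is balanced.
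\end{proof}

\section{Trapezoidal Schr\"oder paths and ITC topplings}\label{sec:paths}

Fix $a,k\ge1$ and $0\le d\le n$. Let $G^{a,k}_{n,d}$ be the balanced graph with all $a_v=a$ that has an independent part of size $d$ followed by a clique part of size $n-d$. An empty part is omitted. For $a=k=1$, its toppling process is the ITC toppling of \cite{ddl}.

The corresponding paths have three kinds of \emph{rise}: $R$ of size $a-1$, $U$ of size $k$, and $H$ of size $k-1$. They also have a fall $D$ of size $1$.

\begin{definition}
Let $\Sch^{a,k}_{n,d}$ be the set of words that begin with a single $R$, contain $n-d$ letters $U$ and $d$ letters $H$, and describe a path that starts and ends at height $0$ and never goes below it. The $\area$ of a word is the sum of the starting heights of its rises.

Each rise $u$ receives a \emph{rank} $r_u$. The rises before the first $D$ have rank $0$. For $i=1,2,\dots$ in turn, let $w_i$ be the number of rises $u$ with $r_u<i\le r_u+\size(u)$. Give rank $i$ to the unranked rises that are preceded by at most $w_1+\dots+w_i$ letters $D$. The $\bounce$ of the word is the sum of the ranks.
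\end{definition}

These are the statistics of Xin and Zhang~\cite{xz}, as recalled in \cite[Section 2]{beck}. For $d=0$ the paths are, after a shear, the trapezoidal paths of Loehr~\cite{loehr}. The proof below follows the hexagon decomposition of \cite[Appendix A]{ddl}, which treats $a=k=1$.

\begin{theorem}\label{thm:paths}
For $G=G^{a,k}_{n,d}$ we have
\[\sum_{p\in\Sch^{a,k}_{n,d}}q^{\area(p)}t^{\bounce(p)}=\FF_G(q,t)=\langle\mathcal F^{a,k}_n,e_{n-d}h_d\rangle .\]
\end{theorem}

\begin{proof}
The second equality is Corollary~\ref{cor:main}(b). For the first, let $i\ge1$ and consider the prefix made of the rises of rank less than $i$ and the first $w_1+\dots+w_{i-1}$ falls. It ends at height
\[\sum_{u:\ r_u<i}\bigl(\size(u)+r_u-i+1\bigr)^+ .\]
This sum has exactly $w_i$ nonzero terms, and the next letter, if there is one, is $D$. If $w_i=0$, the word must therefore end here. Otherwise at least $w_i$ falls remain, and the next $w_i$ of them cannot take the path below height $0$.

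Put $w_0=1$, and prescribe the numbers $d_i$ and $n_i$ of letters $H$ and $U$ of each rank $i$. These determine the $w_i$. If $w_i=0$ and some prescribed rank is at least $i$, there is no word with these data. Otherwise the words with these data are exactly the words
\[R\,Z_0\,D\,Z_1\,D\,Z_2\cdots,\]
where $Z_i$, for each $i$ with $w_i>0$, is any rearrangement of $D^{w_i-1}H^{d_i}U^{n_i}$. Each of the moves $DH\to HD$, $DU\to UD$ and $HU\to UH$ increases the area by one. So the area generating function of these words is
\begin{equation}\label{eq:hex}
q^{\area(p_0)}\prod_{i:\ w_i>0}\binom{w_i+d_i-1}{d_i}_q\binom{w_i+d_i+n_i-1}{n_i}_q,
\end{equation}
where $p_0$ is the word with every $Z_i=D^{w_i-1}H^{d_i}U^{n_i}$.

Identify $R$ with the sink, the $H$'s with the independent vertices, and the $U$'s with the clique vertices. The prescribed ranks then form an orbit $r\in\NN^n/W$, and $p_0$ lists the vertices in weakly increasing order of $\tau$. Checking the possible types of $u$ and $v$ shows that
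\[m_{uv}-\lceil\tau_v-\tau_u\rceil=\size(u)+r_u-r_v\qquad\text{whenever }\tau_u\le\tau_v .\]
The starting height of $v$ in $p_0$ is the sum of the positive parts of these numbers over the earlier rises $u$. Hence $\area(p_0)=\eta(r)$.

The same identity shows that $w_C=w_i$ for the independent class of round $i$, and $w_C=w_i+d_i$ for the clique class. So \eqref{eq:hex} equals $H_r(q)$. If $w_i=0$ and some rank is at least $i$, then the earliest class with such a rank has $w_C=0$, so $H_r(q)=0$. Proposition~\ref{prop:sum} completes the proof.
\end{proof}

For a sequence $\vec k$ of positive integers, the refined $q,t$-Catalan number $C_{\vec k}(q,t)$ counts, by area and bounce, the paths whose successive rises have sizes $\vec k$. For a partition $\lambda$, the polynomial $C_\lambda(q,t)$ is the sum of $C_{\vec k}$ over the distinct rearrangements $\vec k$ of $\lambda$. Neither is symmetric in general.

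Part (a) of the next corollary was conjectured by Xin and Zhang~\cite{xz}, and was known for at most four rises; see \cite[Section 2]{beck}. Part (b) was conjectured by Beck et al.~\cite{beck}, who proved it for four rises when $j\le k$.

\begin{corollary}
Let $j,k\ge1$ and $0\le d\le n$.
\begin{enumerate}
\item[(a)] For $\lambda=((k+1)^{n-d},k^d)$, the polynomial $C_\lambda(q,t)$ equals $\langle\nabla^{k+1}e_n,e_{n-d}h_d\rangle$ and is symmetric in $q$ and $t$.
\item[(b)] For $\vec k=(j,k,\dots,k)$ with $n$ copies of $k$, the polynomial $C_{\vec k}(q,t)$ equals $\langle\mathcal F_n^{j+1,k},e_n\rangle$ and is symmetric in $q$ and $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
The paths in question are those of $\Sch^{1,k+1}_{n,d}$ and of $\Sch^{j+1,k}_{n,0}$, respectively. Apply Theorem~\ref{thm:paths} and Corollary~\ref{cor:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

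We leave three questions open.

First, Theorem~\ref{thm:converse} covers only complete ordered graphs. Some such hypothesis is needed: gluing two balanced graphs at their sinks multiplies their polynomials, but rarely gives a balanced graph. We have not classified the symmetric cases when some parts are not adjacent to each other or to the sink.

Second, we have no formula for $\mathcal F_n^{a,k}$ in terms of Macdonald operators for general $a$. The proof of Corollary~\ref{cor:main}(c) shows that the underlying module is a quotient of $\sgn^{k-1}\otimes J_a/IJ_a$, where $J_a=J\cap\bigcap_v(x_v,y_v)^{a-1}$. We do not know whether the two modules are equal for all $a$.

Third, our proofs of symmetry and of independence of the toppling order give no explicit bijections. For classical Dyck paths, a bijection exchanging area and dinv is given by Baek, Hwang, La and Yang~\cite{bhly}. It would be interesting to have a bijection exchanging level and delay on every balanced graph.

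\appendix
\section{A proof of Lemma~\ref{lem:var}}

Subtracting a constant from all $S_{uv}$ changes neither side. So we may assume that the numbers $b_{uv}=S_{uv}+A_{uv}$ sum to zero, and the variance is then the second moment. Put
\[S_u=\sum_{v\neq u}S_{uv},\qquad A_u=\sum_{v\ne u}A_{uv},\qquad\|S\|^2=\sum_{u\ne v}S_{uv}^2,\qquad\|A\|^2=\sum_{u\ne v}A_{uv}^2 .\]
Row $u$ of $b$ has sum $S_u+A_u$, and column $u$ has sum $S_u-A_u$. Summing over tuples of distinct indices, we get
\begin{align*}
\Sigma_2&:=\sum b_{uv}^2=\|S\|^2+\|A\|^2,\\
\Sigma_3&:=\sum b_{uv}b_{vw}=\sum_u(S_u^2-A_u^2)-\|S\|^2+\|A\|^2,\\
\Sigma_4&:=\sum b_{uv}b_{u'v'}=2\|S\|^2-4\sum_uS_u^2 .
\end{align*}
Write $(n)_p=n(n-1)\cdots(n-p+1)$. The expectation of $b_{\pi_i\pi_{i+1}}b_{\pi_j\pi_{j+1}}$ is $\Sigma_2/(n)_2$ if $i=j$, is $\Sigma_3/(n)_3$ if $|i-j|=1$, and is $\Sigma_4/(n)_4$ otherwise. The sums of $(n-i)(n-j)$ over these three sets of ordered pairs are $\frac{2n-1}6(n)_2$, $\frac23(n)_3$ and $\frac14(n)_4$. If one of the sets is empty, the corresponding $\Sigma_p$ is an empty sum. So the variance is
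\[\frac{2n-1}6\Sigma_2+\frac23\Sigma_3+\frac14\Sigma_4
=\frac12\|A\|^2+\frac23\Bigl(\frac n2\|A\|^2-\sum_uA_u^2\Bigr)+\frac13\Bigl((n-1)\|S\|^2-\sum_uS_u^2\Bigr).\]
Expanding the squares in the three sums of Lemma~\ref{lem:var} gives these three terms, in the same order.\qed

\end{document}
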